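# Dispersive equations for $\pi K\to\pi K$ up to 1.84 GeV and $\pi\pi\to K\bar K$ up to 2.25 GeV, and their continuation to all energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The partial-wave dispersion relations used to constrain $\pi K\to\pi K$ and $\pi\pi\to K\bar K$ data stop at 1.05 and 1.47 GeV, respectively. Under the usual Mandelstam hypothesis, we derive equations that hold up to 1.84 and 2.25 GeV, thus covering the whole partial-wave region of the constrained fit of Peláez and Rodas. Their only input consists of absorptive parts inside the Lehmann ellipses and the scattering length $a_0^+$. Next, we show that every higher physical energy is reached by convergent equations whose only additional input is the real parts at strictly lower energies. As an application, we obtain a sum rule for $a_0^+$, which converges for a linear $K^*$ Regge trajectory.

## 1. Introduction

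### 1.1 Motivation

> *"Entre deux vérités du domaine réel, le chemin le plus facile et le plus court passe bien souvent par le domaine complexe."*
> P. Painlevé (1900)

Pion-kaon scattering is measured indirectly, and different data sets disagree. Peláez and Rodas [1] resolved most of these conflicts with a Constrained Fit to Data (CFD), which describes $\pi K\to\pi K$ and $\pi\pi\to K\bar K$ together and satisfies sixteen dispersion relations.

The CFD uses partial waves up to 1.84 GeV in the first channel and 2 GeV in the second, but its partial-wave constraints end much earlier. This matters for two reasons. First, in the region of the $K_0^*(1430)$, $K^*(1410)$ and $K^*(1680)$, only sums of waves are tested, through forward dispersion relations. Second, the $\pi\pi\to K\bar K$ waves satisfy no equation of their own in the region of the $f_0(1500)$, $f_2'(1525)$ and $f_0(1710)$. Our purpose is to supply the missing equations.

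### 1.2 State of the art and goals

Roy-Steiner equations [2,3] for these reactions follow from dispersion relations at fixed $t$ or along hyperbolae $(s-a)(u-a)=b$ [4,5]. Fixed-$t$ equations reach $\sqrt s=1.05$ GeV. With the best choice of $a$, hyperbolic ones reach $\sqrt s=0.99$ GeV and $\sqrt t=1.47$ GeV [1,6]. The recent lattice analysis [7] uses the same two families. Hyperbolae through the threshold point were studied in [8].

For $\pi\pi$ scattering, the idea of gaining range with curves of higher degree goes back to [9–11], and high-energy extensions were pursued in [12,13]. More recently, Elias Miró, Guerrieri, Gümüş and Zahed [14] obtained all-energy equations for identical particles, from a dispersion relation that also integrates the amplitude over imaginary energies. As remarked in [1], no counterpart of the $\pi\pi$ extensions was available for $\pi K$.

Under the assumptions of Section 1.3 we will prove the following.

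- **Absorptive parts only (Section 2).** All $\pi K$ partial waves for $s\le174\,m_\pi^2$, and all $\pi\pi\to K\bar K$ partial waves for $4m_K^2\le t\le261\,m_\pi^2$, obey dispersion relations with absolutely convergent partial-wave input. These limits are 1.84 and 2.25 GeV. The only subtraction constant is $a_0^+$.
- **All energies (Section 3).** Any higher energy, in either channel, is reached in finitely many steps. Each step is a convergent dispersion relation that also uses real parts at lower physical energies.
- **A sum rule for $a_0^+$ (Section 4).** The relations of [1] yield none. Ours does, under one further asymptotic condition.

These results concern the equations. We do not refit the data.

### 1.3 Notation

We follow the isospin-limit conventions of [1], with $m_K=496$ MeV and $m_\pi=139.57$ MeV, and use units $m_\pi=1$. Let
$$m_\pm=m_K\pm1,\quad \Sigma=m_K^2+1,\quad \Delta=m_K^2-1,\quad t_K=4m_K^2,\quad \nu=s-u,$$
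$$\lambda_s=(s-m_+^2)(s-m_-^2),\qquad y_s=\lambda_s/s=s-2\Sigma+\Delta^2/s .$$
The $s\leftrightarrow u$ even and odd amplitudes $F^\pm$, and the crossed amplitudes $G^0=\sqrt6F^+$ and $G^1=2F^-$, have the expansions
$$F^\pm=16\pi\sum_\ell(2\ell+1)P_\ell(z_s)f^\pm_\ell(s),\qquad G^I=16\pi\sqrt2\sum_\ell(2\ell+1)(q_\pi q_K)^\ell P_\ell(z_t)g^I_\ell(t). \tag{1}$$
Here $z_s=1+2t/y_s$, $z_t=\nu/(4q_\pi q_K)$, and $q_\pi,q_K$ are the $t$-channel momenta.

Both $\Phi^+=F^+$ and $\Phi^-=F^-/\nu$ are functions of $t$ and $w=su-\Delta^2$. In these variables
$$(s'-s)(s'-u)=\lambda_{s'}+s't+w,\qquad z_t^2=1-\frac{w}{w_0(t)},\qquad w_0(t)=\frac{(t-4)(t-t_K)}4 . \tag{2}$$
The physical $s$-channel region is $t\le0$, $w\le0$, and the $t$-channel one is $t\ge t_K$, $0\le w\le w_0$. Both are bounded by the Kibble cubic $tw=0$ [15].

We make two assumptions, of the same kind as in [1].

**Mandelstam analyticity** [16]. The amplitudes are analytic except for the cuts $s,u\ge m_+^2$ and $t\ge4$, on which they have regular boundary values. Where two cuts overlap outside the double spectral regions, their discontinuities add. The boundary that limits the partial-wave series is $t=T(s)$, with [1,5]
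$$T(s)=16+\frac{64}{y_s}\quad(s\le s_0),\qquad T(s)=4+\frac{32m_+}{s-(m_K+3)^2}\quad(s\ge s_0), \tag{3}$$
where the branches meet at $s_0\simeq53.18$. We denote the inverse function by $S(t)$.

**Growth.** For some $\epsilon>0$, we assume $F^+=O(|\nu|^{2-\epsilon})$ and $F^-=O(|\nu|^{1-\epsilon})$ for $t$ in a complex neighborhood of $[-48,0]$. Likewise, $F^\pm=O(|t|^{1-\epsilon})$ for $u$ or $s$ in a neighborhood of $[-66,0]$. These are the usual Regge bounds, extended to more negative momentum transfers.

Let $A^\pm(s',\tau)$ be the $s$-channel absorptive part of $F^\pm$ at $t=\tau$, and $B^\pm(t',w)$ the $t$-channel absorptive part of $\Phi^\pm$. Their partial-wave series follow from Eq. (1) by taking $\mathrm{Im}f_\ell$ and $\mathrm{Im}\,g_\ell$. They converge geometrically inside the large Lehmann ellipses [1,17], which are as follows.

- For $A^\pm$, the ellipse $E(s')$ in the $\tau$ plane has foci $0$ and $-y_{s'}$, and vertices $T(s')$ and $-y_{s'}-T(s')$.
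- For $B^\pm$, the ellipse in the $w$ plane has foci $0$ and $w_0(t')$. With $S=S(t')$, its vertices are
$$W_-(t')=-\lambda_S-St'<0,\qquad W_+(t')=w_0(t')-W_-(t')>0. \tag{4}$$

The full amplitudes have convergent expansions in the small Lehmann ellipses. These pass through $t=4$ in the $s$-channel and through $s=m_+^2$ in the $t$-channel.

## 2. Dispersion relations with absorptive parts as input

### 2.1 The integration curves

Hyperbolae are straight lines in the $(t,w)$ plane. We will use instead the curves
$$w=R_\theta(t)=\frac{\theta\,Q(t)}{t+\theta d},\qquad 0\le\theta\le1, \tag{5}$$
$$Q(t)=(t+d)(66t-4040)+\mu=66t^2-905t-82900,\qquad d=47.5,\quad \mu=109000 .$$
They interpolate between the Kibble cubic, at $\theta=0$, and an outermost curve $R\equiv R_1$.

By Eq. (2), a curve meets the cut at $s'$ in the two roots $t_\pm(s')$ of the quadratic
$$p_\theta(\tau)=(\tau+\theta d)(s'\tau+\lambda_{s'})+\theta Q(\tau)=(1-\theta)\,s'\tau(\tau+y_{s'})+\theta\,p_1(\tau). \tag{6}$$
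Its leading coefficient is $s'+66\theta$. In Appendix A we prove three properties of the outermost curve.

1. For every $s'>m_+^2$, both roots of $p_1$ lie inside $E(s')$.
2. For every $t'>4$, $W_-(t')<R(t')<W_+(t')$.
3. The inequality $(t+d)w<Q(t)$ holds at all physical $s$-channel points with $s\le174$ and $t\le-30$. It also holds at all physical $t$-channel points with $t\le261$.

Note that the asymptote $t=-d$ lies beyond the fixed-$t$ limit $t=-32$. This is possible because the curve crosses $t=-32$ with complex conjugate values of $s$ and $u$, where there is no cut.

*Properties 1 and 2 are inherited by the whole family.* For property 2 this is immediate, since
$$R_\theta(t')=\frac{\theta t'+\theta d}{t'+\theta d}\,R(t')$$
lies between $0$ and $R(t')$.

For property 1, take $\tau$ on or outside $E(s')$. Let $n$ be the outward unit normal at $\tau$ to the confocal ellipse through that point, regarded as a complex number. The normal bisects the two focal rays, so
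$$\tau(\tau+y_{s'})/n^2>0 .$$
The roots $r_\pm$ of $p_1$ are interior to this convex curve, so $\mathrm{Re}[(\tau-r_\pm)/n]>0$. Hence $p_1(\tau)/n^2$ is nonzero and has its argument in $(-\pi,\pi)$. The two terms in the last expression of Eq. (6) cannot cancel, and $p_\theta(\tau)\ne0$, as claimed.

Finally, the curve through a given point has
$$\theta=\frac{tw}{Q(t)-dw}. \tag{7}$$
Since $tw\ge0$ in both physical regions, property 3 gives $0\le\theta<1$ at all the points listed there.

### 2.2 Dispersion relations for the amplitudes

Let us define
$$N^+(s',\tau)=(2s'-2\Sigma+\tau)A^+(s',\tau),\qquad N^-=A^-,\qquad M^\pm(\tau)=(\tau+\theta d)N^\pm(s',\tau).$$
Let $L^+$ be the polynomial of degree at most two that equals $M^+$ at $\tau=0,t_+,t_-$. Let $L^-$ be the polynomial of degree at most one that equals $M^-$ at $t_\pm$. Coincident nodes are understood as limits. We will show that, on the curve (5),
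$$F^+=8\pi m_+a_0^++\frac t\pi\int_4^\infty\! dt'\,\frac{B^+(t',R_\theta(t'))}{t'(t'-t)}+\frac1\pi\int_{m_+^2}^\infty\! ds'\left[\frac{L^+(t)}{p_\theta(t)}-\frac{N^+(s',0)}{\lambda_{s'}}\right], \tag{8}$$
$$\frac{F^-}{\nu}=\frac1\pi\int_4^\infty\! dt'\,\frac{B^-(t',R_\theta(t'))}{t'-t}+\frac1\pi\int_{m_+^2}^\infty\! ds'\,\frac{L^-(t)}{p_\theta(t)}. \tag{9}$$
Here $p_\theta(t)=(t+\theta d)(s'-s)(s'-u)$, and physical values are taken at $s+i0$ or $t+i0$.

For $\theta>0$, consider $\varphi^\pm(\tau)=\Phi^\pm(\tau,R_\theta(\tau))$. It is analytic except on $[4,\infty)$, on the arcs traced by $t_\pm(s')$, and at $\tau=-\theta d$. By properties 1 and 2, no cut is met in a double spectral region.

As $\tau\to-\theta d$ we have $|\nu|=O(|\tau+\theta d|^{-1/2})$. The growth assumption then makes $\varphi^\pm$ less singular than a pole, so a small circle around this point does not contribute. As $\tau\to\infty$, one of $s,u$ tends to $-66\theta$. Hence $\varphi^+=O(|\tau|^{1-\epsilon})$ and $\varphi^-=O(|\tau|^{-\epsilon})$, and Cauchy's theorem applies with one and no subtractions, respectively.

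Orient each arc by increasing $s'$. Away from finitely many points, $s$ is a conformal coordinate near the arc, so the side $\mathrm{Im}\,s>0$ lies to its left. The jump of $\varphi$ is $2iN/(2s'-2\Sigma+t_j)$, with $j=\pm$. Differentiating $p_\theta(t_j)=0$ gives
$$-\frac{dt_j}{ds'}=\frac{(t_j+\theta d)(2s'-2\Sigma+t_j)}{p_\theta'(t_j)} .$$
The arcs therefore contribute to the Cauchy integral, before subtraction,
$$\frac1\pi\int_{m_+^2}^\infty ds'\sum_{j=\pm}\frac{M(t_j)}{p_\theta'(t_j)(\tau-t_j)} . \tag{10}$$

For $\varphi^-$, the sum is the partial-fraction expansion of $L^-(\tau)/p_\theta(\tau)$, which proves Eq. (9).

For $\varphi^+$, the sum differs from $L^+(\tau)/p_\theta(\tau)$ by a term independent of $\tau$. That term cancels in the subtraction, which we make at a point $\tau_0$ off the cuts. We then let $\tau_0\to0$ and use
$$\frac{L^+(0)}{p_\theta(0)}=\frac{N^+(s',0)}{\lambda_{s'}+R_\theta(0)} .$$
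The subtraction constant becomes $F^+(0,R_\theta(0))$. It is given by the forward dispersion relation
$$F^+(0,w)=8\pi m_+a_0^++\frac1\pi\int_{m_+^2}^\infty ds'\,N^+(s',0)\left[\frac1{\lambda_{s'}+w}-\frac1{\lambda_{s'}}\right],$$
with the same $i0$ prescription. The terms containing $R_\theta(0)$ cancel, and Eq. (8) follows.

Concerning convergence, at large $s'$ one root is $-\theta d+O(s'^{-2})$, the other is $-s'+O(1)$, and $|p_\theta'(t_j)|\sim s'^2$. The $s'$ integrands in Eqs. (8) and (9) are then $O(s'^{-1-\epsilon})$. If $Q(-\theta d)=0$, the curve is a straight line, and the extra root $-\theta d$ contributes nothing because $M$ vanishes there. The case $\theta=0$ is the familiar backward relation on $w=0$.

### 2.3 Partial-wave dispersion relations

The partial waves are given by
$$f_J^\pm(s)=\frac1{32\pi}\int_{-1}^1dz_s\,P_J(z_s)F^\pm,\qquad g_J^I(t)=\frac{\sqrt2}{32\pi(q_\pi q_K)^J}\int_0^1dz_t\,P_J(z_t)\,G^I . \tag{11}$$

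For $g_J^I$ with $t_K\le t\le261$, we insert Eqs. (8) and (9), with $\theta$ from Eq. (7) at each angle. Below $t_K$ the equations of [1,6] are kept.

For $f_J^\pm$ with $s\le174$, we do the same at the angles where $t\le-30$. At the remaining angles we use the standard fixed-$t$ relations, valid for $-32<t<4$ [1,4]. In our notation they read
$$F^+(t,w)=F^+(t,0)+\frac1\pi\int_{m_+^2}^\infty ds'\,N^+(s',t)\left[\frac1{\lambda_{s'}+s't+w}-\frac1{\lambda_{s'}+s't}\right],$$
$$\Phi^-(t,w)=\frac1\pi\int_{m_+^2}^\infty ds'\,\frac{N^-(s',t)}{\lambda_{s'}+s't+w},$$
with $F^+(t,0)$ taken from the backward relation.

It remains to check that the input can be expanded in partial waves. For $B^\pm$ this is property 2. For $A^\pm$, let $\omega$ be the monic polynomial that vanishes at the interpolation nodes. Then
$$L(t)=\frac1{2\pi i}\oint d\tau\,\frac{M(\tau)}{\omega(\tau)}\,\frac{\omega(\tau)-\omega(t)}{\tau-t},$$
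where the contour is a confocal ellipse inside $E(s')$ that encloses the nodes. Such a contour exists by property 1. The series for $L(t)$ thus converges geometrically, *even when the external $t$ lies outside $E(s')$*.

The convergence is uniform in $\theta\in[0,1]$ and on bounded intervals of $s'$ and $t'$. Moreover, $t+\theta d=tQ/(Q-dw)$ stays away from zero where Eqs. (8) and (9) are used, because $Q>0$ there. We may therefore expand and project term by term below any finite matching energy. Above it, the absorptive parts are kept unexpanded as a driving term, as usual.

This proves the first result. The kernels are given in Appendix B. Since $\mathrm{Im}\,g_0^0$ and $\mathrm{Im}\,g_1^1$ give $w$-independent contributions to $B^\pm$, each enters its own equation through the ordinary Cauchy kernel. Their Muskhelishvili-Omnès treatment in [1] thus keeps its form.

## 3. Partial-wave dispersion relations at arbitrary energies

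We now deform a forward dispersion relation, by making the momentum transfer a function of the energy with a short cut of its own. On that cut the real part of the amplitude is needed too, as in the weighted dispersion relations of Gilbert [18]. We place the cut below the energy of interest.

To treat both channels at once, write $(x,v)=(s,t)$ or $(t,s)$, so that $u=2\Sigma-x-v$. Choose a window $[x_0,x_1]$ with $x_1=x_0+1$, where $x_0\ge173$ for the $s$-channel and $x_0\ge260$ for the $t$-channel. Define, respectively,
$$v_L=-y_{x_0}-3\qquad\text{or}\qquad v_L=\Sigma-\frac{x_0}2-3 .$$
For $x_1<x\le x_1+1$, the projections (11) involve only $v\in[v_L+1,0]$. For the $s$-channel this follows from $dy_s/ds<1$.

The segment $[v_L,3]$ lies inside the small Lehmann ellipse at every energy of the window. Therefore so does the lens
$$\left|\arg\frac{v-v_L}{3-v}\right|\le\pi\gamma_0$$
for some $\gamma_0\in(0,1/2)$. By compactness, one $\gamma_0$ serves for all $x_0$ below any fixed bound.

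### 3.1 The deformed dispersion relation

For $0<\gamma\le\gamma_0$, define $V(x)$ by
$$\frac{V-v_L}{3-V}=\frac{|v_L|}3\left(\frac{x-x_1}{x-x_0}\right)^{\gamma}. \tag{12}$$
This function is analytic off the window, takes values in the lens, and tends to zero at infinity. For real $x<x_0$ it lies in $(0,3)$, and for $x>x_1$ in $(v_L,0)$. Most importantly, $\mathrm{Im}\,V$ has the sign of $\mathrm{Im}\,x$.

Consequently, for non-real $x$ all three Mandelstam variables are non-real. Thus $H(x)=F^\pm(x,V(x))$ is analytic in both half-planes, with $H(x^*)=H(x)^*$. The weight
$$\Omega(x)=\left(\sqrt{x-x_0}+\sqrt{x-x_1}\right)^{-4}$$
is bounded, has no zeros, is cut only along the window, and is $O(x^{-2})$. Hence $\Omega H=O(|x|^{-\epsilon})$, and
$$H(x+i0)=\frac1{\pi\,\Omega(x)}\int_{-\infty}^\infty dx'\,\frac{\mathrm{Im}\,[\Omega H](x'+i0)}{x'-x-i0},\qquad x>x_1 . \tag{13}$$

Inside the window, $H$ is given by the convergent series (1) of the full partial waves, because $V$ lies in the small ellipse.

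Outside the window, $\Omega$ and $V$ are real, and $V<3$ is below its own threshold. Then $\mathrm{Im}\,H$ is the absorptive part in $x$ minus that in $u$, each taken where its cut is present. Let us check that both are needed only inside their large ellipses.

- For $x'>x_1$ there is no $u$-cut. In the $s$-channel case, $-y_{x'}-4<V<0$. In the $t$-channel case, $s,u<0$.
- For $x'<x_0$ in the $s$-channel case, both cuts are met at $0<t<3<T$.
- For $x'<x_0$ in the $t$-channel case, $0<s<3$. On the $u$-cut, $t>-y_u-3$. If $t<4$, this places $t$ inside $E(u)$, and if $u<m_+^2$, the point is inside the $t$-channel ellipse. If both cuts are present, then $t<6.6$ and $u<24$, whereas $T(u)>16$ and $S(t)>53$.

All the series therefore converge geometrically, uniformly in $\gamma$ and on bounded ranges of $x'$.

### 3.2 Projection and iteration

To make the curve pass through a given point $(x,v)$, we choose
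$$\gamma=\frac{\log\rho}{\log\frac{x-x_1}{x-x_0}},\qquad \rho=\frac{3(v-v_L)}{|v_L|(3-v)} .$$
The value $v=0$ corresponds to $\gamma=0$, the undeformed case $V\equiv0$.

On $[v_L+1,0]$ we have $3/[|v_L|(|v_L|+2)]\le\rho\le1$. Thus $\gamma\le\gamma_0$ at every angle provided that
$$0<x-x_1\le\delta\equiv\left[\frac3{|v_L|(|v_L|+2)}\right]^{1/\gamma_0}. \tag{14}$$
Projecting Eq. (13) then gives every partial wave on $(x_1,x_1+\delta]$, in terms of absorptive parts and of the partial waves on $[x_0,x_1]$.

Section 2 supplies the first windows, $[173,174]$ and $[260,261]$. Since $\delta$ is bounded below on bounded energy ranges, any energy is reached after finitely many shifts of the window. This proves the second result. Note that the $s$-channel steps need no $\pi\pi\to K\bar K$ input.

We should stress that the steps are minute. As $\gamma_0=O(x^{-1/2})$, the size (14) falls at least as fast as $\exp(-c\sqrt x\log x)$. This section settles the question of principle, whereas the equations intended for data analysis are those of Section 2.

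## 4. Application: a sum rule for $a_0^+$

The outermost curve goes to infinity at $u=-66\,m_\pi^2\simeq-1.29$ GeV$^2$. Let us assume, in this section only, that $F^+=O(|t|^{-\epsilon})$ near that value of $u$.

The trajectory used in [1], $\alpha_{K^*}(u)=0.352+0.882\,u/\mathrm{GeV}^2$, gives $\alpha_{K^*}\simeq-0.78$ there and satisfies this condition. It gives $+0.16$ on the hyperbolae with $a=-10.9\,m_\pi^2$. A Regge cut at non-negative angular momentum could invalidate the assumption, but would not affect Sections 2 and 3.

For $\theta=1$, the function $\varphi^+$ now obeys an unsubtracted relation. Let $c_2(s')$ be the coefficient of $\tau^2$ in $L^+$. The sum in Eq. (10) then equals $L^+/p_1-c_2/(s'+66)$. Comparing the unsubtracted relation with Eq. (8), we find
$$8\pi m_+a_0^+=\frac1\pi\int_4^\infty\frac{dt'}{t'}\,B^+(t',R(t'))+\frac1\pi\int_{m_+^2}^\infty ds'\left[\frac{N^+(s',0)}{\lambda_{s'}}-\frac{c_2(s')}{s'+66}\right]. \tag{15}$$
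By the estimates of Section 2.2, both integrands decrease faster than the inverse of the integration variable. With Eq. (15), no free subtraction constant remains.

## 5. Summary & Conclusions

We have extended the partial-wave dispersion relations behind the CFD of [1] as follows:

| Channel | Previous range | Absorptive parts only | With real parts at lower energies |
|---|---|---|---|
| $\pi K\to\pi K$ | 1.05 GeV | **1.84 GeV** | all energies |
| $\pi\pi\to K\bar K$ | 1.47 GeV | **2.25 GeV** | all energies |

Every partial wave of that fit can now be tested and constrained individually over its entire range. The key step is that one curve compatible with the Lehmann ellipses makes the whole family (5) compatible too. We have also obtained a conditional sum rule for $a_0^+$.

Some limitations remain. The equations are established for real energies and do not locate second-sheet poles. Near the upper limits the series converge slowly, and absorptive parts are needed at large angles, so the truncation error must be assessed in a fit. We do not claim that 1.84 and 2.25 GeV are the largest possible values.

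## Appendix A. Applicability of the outermost curve

In this appendix $s$ denotes the internal energy, $y=y_s$ and $T=T(s)$. We use
$$2\Sigma=27.2586,\quad \Delta^2=135.2406,\quad m_+^2=20.7368,\quad t_K=50.517,$$
$$s_3\equiv(m_K+3)^2=42.9519,\qquad k\equiv32m_+=145.7207 .$$

### A.1 The right vertex and the lower bound on $R$

Both $p_1(T)>0$ and $R>W_-$ amount to $\lambda_s+sT+R(T)>0$. The function $R$ is convex for $T>0$, and its tangent at $24$ gives $R(T)>44.6\,T-2004$. It suffices to show that
$$Z\equiv\lambda_s+(s+44.6)T>2004 .$$

- For $s\le26$, we have $T>32$, so $Z>65\cdot32=2080$.
- For $26\le s\le s_0$, we have $s=y+2\Sigma-\Delta^2/s>y+22$. Using Eq. (3) and $y^2\ge18y-81$,
$$Z>y^2+38y+1129.6+\frac{4262.4}y\ge56y+\frac{4262.4}y+1048.6>2025 .$$
- For $s_0\le s\le55$, we have $\lambda_s>1499$ and $T>16$, so $Z>3000$.
- For $s\ge55$, we have $\lambda_s>1661$ and $T>4$, so $Z>2059$.

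### A.2 The upper bound on $R$

On the first branch of Eq. (3), $S-m_+^2>y_S=64/(t-16)$. On the second, $S-m_+^2>32$. In both cases $(S-m_+^2)t>64$, and hence
$$W_+>w_0+m_+^2t+64>\frac{t^2}4+7.1\,t+114 .$$
It follows that
$$4(t+d)(W_+-R)>(t-109)^2(t+29.9)+62.2\,t-1981.9 .$$
For $t\ge32$ the last two terms have a positive sum, and for $4\le t\le32$ the first term dominates. Together with A.1, this proves property 2.

### A.3 The left vertex

With $\xi=y+T$,
$$p_1(-\xi)=\mu-(d-\xi)(sT+66\xi+4040).$$
This is positive if $\xi\ge d$, so let $\xi<d$.

On the first branch, $\xi=16+y+64/y\ge32$, and
$$sT<(y+27.26)(16+64/y)<853+66(\xi-32).$$
The last step holds because $50y+2479/y>704$. The subtracted product is then less than $(47.5-\xi)[7005+132(\xi-32)]$, which decreases for $\xi\ge32$. It is therefore below $15.5\cdot7005<\mu$.

On the second branch, $\xi>s_3-2\Sigma+4+2\sqrt k>43.8$. Also $s<71$ and $T<19$, so the product is below $32000$. Thus $p_1(-\xi)>0$ in all cases.

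### A.4 Complex roots

Let $\sigma=s+66$ and $b=66^2+132\Sigma+\Delta^2-4040=2250.308$. Then
$$p_1(\tau)=\sigma(\tau+d)^2-2\sigma\eta\,(\tau+d)+\mu,\qquad 2\eta=206.7586-\sigma-\frac b\sigma . \tag{16}$$
The product $\eta\sqrt\sigma$ decreases for $\sigma>86$, since its derivative has the sign of $206.7586-3\sigma+b/\sigma$. Furthermore,

| $s$ | 66 | 174 | 175 |
|---|---|---|---|
| $\eta$ | $28.855$ | $-21.3088$ | $-21.789$ |
| $\sigma\eta^2$ | $>109900$ | $<108980$ | $>114400$ |

Non-real roots require $\sigma\eta^2<\mu$, so they occur only for $66<s<175$. They are $\eta-d\pm i\sqrt{\mu/\sigma-\eta^2}$.

The ellipse $E(s)$ has semi-axes $\alpha=T+y/2$ and $\beta=\sqrt{T(T+y)}$. The real part of the roots is displaced from its center by $X=\eta-d+y/2$. The roots are interior if
$$\Psi\equiv\eta^2+\beta^2-\frac\mu\sigma>\frac{\beta^2}{\alpha^2}X^2 . \tag{17}$$

For the right-hand side, we have
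$$2X=18.5-\frac{b-\Delta^2-66\Delta^2/s}{\sigma}\in(2.8,\,10.3),$$
so $X^2<27$. In addition, $\beta^2/\alpha^2\le\min(1,4T/y)$, which is below $0.36$ for $s\ge100$.

For the left-hand side, note that
$$\beta^2=T^2+4y+k\left[1+\frac{s_3-2\Sigma}{s-s_3}+\frac{\Delta^2}{s(s-s_3)}\right]$$
is convex. On our interval, $2\eta'^2>0.379$, $2\eta\eta''>-0.057$ and $(\mu/\sigma)''<0.095$. Hence $\Psi''>0.22$. At $s=115$,
$$\Psi=44.40+571.78-602.21>13.9,\qquad \Psi'=-6.205+3.127+3.327\in(0,\,0.3).$$
Therefore
$$\Psi>13.9-0.3\,|s-115|+0.11\,(s-115)^2 .$$
This exceeds $13>0.36\cdot27$ everywhere, and exceeds $34>27$ for $s\le100$. Eq. (17) follows.

The roots and the ellipse depend continuously on $s$. The roots are interior at $s=115$, and by A.1, A.3 and Eq. (17) they never touch the boundary. This proves property 1.

### A.5 Coverage of the physical regions

In the $s$-channel, first take $-d\le t\le-30$. There $Q(t)>0$ and $(t+d)w\le0$, so the inequality of property 3 holds.

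For $t<-d$ we use $Q(t)-(t+d)w=p_1(t)$, evaluated at the external $s$. If $s\le174$, then A.4 gives $\eta\sqrt\sigma>-\sqrt\mu$. Thus either $\eta\ge0$ or $p_1$ has no real roots, and in both cases Eq. (16) is positive at $t$.

In the $t$-channel, property 3 is equivalent to
$$(s+66)(u+66)<b+\frac\mu{t+d}.$$
The left-hand side is at most $(\Sigma+66-t/2)^2$. For $t_K\le t\le65$ this is below $2957$, while the right-hand side exceeds $3219$. For $65\le t\le261$ it is below $2589$, while the right-hand side exceeds $2603$. This completes the proof.

## Appendix B. Integral kernels

The $s'$ integrals in Eqs. (8) and (9) equal
$$16\sum_\ell(2\ell+1)\int_{m_+^2}^\infty ds'\,K^\pm_\ell\,\mathrm{Im}f^\pm_\ell(s').$$
Writing $y'=y_{s'}$, polynomial division gives
$$K^+_\ell=P_\ell\!\left(1+\frac{2t}{y'}\right)\left[\frac1{s'-s}+\frac1{s'-u}\right]-\frac{2(s'-\Sigma)}{\lambda_{s'}}-\frac{t\,r^+_\ell(t)}{s'+66\theta},$$
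$$K^-_\ell=\frac{P_\ell(1+2t/y')}{(s'-s)(s'-u)}-\frac{r^-_\ell(t)}{s'+66\theta}.$$
Here $r^+_\ell(\tau)$ is the quotient of $(\tau+\theta d)(2s'-2\Sigma+\tau)P_\ell(1+2\tau/y')$ by $\tau(\tau-t_+)(\tau-t_-)$. Similarly, $r_\ell^-(\tau)$ is the quotient of $(\tau+\theta d)P_\ell(1+2\tau/y')$ by $(\tau-t_+)(\tau-t_-)$.

For the lowest waves,
$$r_0^\pm=0,\qquad r_1^\pm=\frac2{y'},\qquad r_2^-=\frac6{y'^2}(t+y'+\theta d+e),\qquad r_2^+=r_2^-+\frac{12(s'-\Sigma)}{y'^2},$$
$$e=t_++t_-=-\frac{\lambda_{s'}+\theta(d\,s'-905)}{s'+66\theta}.$$
As a check, the $S$- and $P$-wave kernels are those of a hyperbolic dispersion relation with $a=-66\theta$.

The crossed-channel input is
$$B^+=\frac{16\pi}{\sqrt3}\sum_{\ell\ \mathrm{even}}(2\ell+1)(q_\pi q_K)^\ell P_\ell(z')\,\mathrm{Im}\,g^0_\ell,$$
$$B^-=2\sqrt2\,\pi\sum_{\ell\ \mathrm{odd}}(2\ell+1)(q_\pi q_K)^{\ell-1}\frac{P_\ell(z')}{z'}\,\mathrm{Im}\,g^1_\ell ,$$
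with all quantities evaluated at $t'$ and $z'^2=1-R_\theta(t')/w_0(t')$. The partial-wave kernels follow from the single angular integration in Eq. (11).

## References

[1] J. R. Peláez, A. Rodas, Phys. Rept. 969 (2022) 1, arXiv:2010.11222.

[2] S. M. Roy, Phys. Lett. B 36 (1971) 353.

[3] G. E. Hite, F. Steiner, Nuovo Cim. A 18 (1973) 237.

[4] P. Büttiker, S. Descotes-Genon, B. Moussallam, Eur. Phys. J. C 33 (2004) 409.

[5] S. Descotes-Genon, B. Moussallam, Eur. Phys. J. C 48 (2006) 553.

[6] J. R. Peláez, A. Rodas, Eur. Phys. J. C 78 (2018) 897.

[7] X.-H. Cao, F.-K. Guo, Z.-H. Guo, Q.-Z. Li, arXiv:2506.10619.

[8] G. E. Hite, R. Jacob, F. Steiner, Phys. Rev. D 6 (1972) 3333.

[9] G. Auberson, N. N. Khuri, Phys. Rev. D 6 (1972) 2953.

[10] G. Mahoux, S. M. Roy, G. Wanders, Nucl. Phys. B 70 (1974) 297.

[11] G. Auberson, L. Epele, Nuovo Cim. A 25 (1975) 453.

[12] G. Auberson, S. Ciulli, Nuovo Cim. A 44 (1978) 549.

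[13] S. M. Roy, G. Wanders, Phys. Lett. B 74 (1978) 347.

[14] J. Elias Miró, A. Guerrieri, M. A. Gümüş, A. Zahed, arXiv:2509.14170.

[15] T. W. B. Kibble, Phys. Rev. 117 (1960) 1159.

[16] S. Mandelstam, Phys. Rev. 112 (1958) 1344.

[17] H. Lehmann, Nuovo Cim. 10 (1958) 579.

[18] W. Gilbert, Phys. Rev. 108 (1957) 1078.
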